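\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Chords of Longest Cycles via a Second Hamiltonian Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{chord} of a cycle is an edge that joins two non-consecutive vertices of the cycle. Thomassen conjectured in 1976 that all longest cycles of a $3$-connected graph have chords, and Harvey extended the conjecture to $2$-connected graphs of minimum degree at least $3$. We settle the existential form of both conjectures: every $2$-connected graph of minimum degree at least $3$ has a longest cycle with a chord. Thomassen had proved this for $3$-connected graphs of minimum degree at least $4$. Our result also holds for longest paths between two prescribed vertices.

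Moreover, we show that a chordless longest cycle must be the rim of a wheel, so both conjectures hold in full for wheel-free graphs. We do not prove them in full for all graphs. The proof combines a parity argument for a second Hamiltonian cycle with an extremal choice of the vertices that the second cycle may skip.
\end{abstract}

\section{Introduction}

Given a finite simple graph $G$ and a cycle $C$ in $G$, a \emph{chord} of $C$ is an edge of $G$ whose endpoints lie on $C$ and are not consecutive on it. Similarly, a chord of an $(x,y)$-path is an edge, other than $xy$, that joins two non-consecutive vertices of the path. The \emph{chord conjecture} of Thomassen, which dates from 1976 (see~\cite{Th89}), states that every longest cycle of a $3$-connected graph has a chord. Harvey~\cite{Harvey} conjectured that the same is true in every $2$-connected graph of minimum degree at least $3$.

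The chord conjecture has been confirmed for several classes of graphs. Zhang~\cite{Zhang} proved it for planar graphs that are cubic or have minimum degree at least $4$, and Birmel\'e~\cite{Birmele} proved it for all graphs with no $K_{3,3}$ minor. Thomassen proved it for cubic graphs~\cite{Th97}, and later weakened the hypothesis in this case to $2$-connectivity~\cite{Th18}. Harvey~\cite{Harvey} treated graphs whose minimum degree is large in terms of their order $n$, and Wu and Zhang~\cite{WZ} treated graphs with a cycle of length at least $n-\sqrt n$.

In this paper, we study the existential form of the two conjectures, which asks for \emph{some} longest cycle with a chord. The closest earlier result is due to Thomassen~\cite{Th18}, who proved that such a cycle exists in every $3$-connected graph of minimum degree at least $4$. (Chen and Ning~\cite{CN} credit him with this conclusion for all $3$-connected graphs. The theorem in~\cite{Th18} has the degree condition, and we know of no earlier proof without it. Our result is stronger than either statement.)

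Related versions prescribe a part of the cycle. Zhan~\cite{Zhan} proposed a version for longest paths between two given vertices, which Li and Liu~\cite{LL} proved for $2$-connected cubic graphs. Wu and Zhang (see~\cite{WZ}) proposed a version for longest cycles through a given linear forest.

\subsection{Our results}

Let $G$ be a $2$-connected graph of minimum degree at least $3$. We prove that
(i) for any two vertices $x$ and $y$, some longest $(x,y)$-path has a chord, and hence some longest cycle of $G$ has a chord, and
(ii) if a longest cycle of $G$ has no chord, then some vertex outside it has at least three neighbors on it, one of which has degree at least $4$.

Neither hypothesis can be dropped. A cycle is $2$-connected and has no chord. If we attach a copy of $K_4$ at each vertex of a $5$-cycle, then the minimum degree is $3$ and the only longest cycle is chordless. Result (ii) proves the conjectures of Thomassen and Harvey for wheel-free graphs, and it contains Thomassen's theorem on cubic graphs. For general graphs, we obtain only the existential form.

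Our starting point is an idea that Abu-Affash, Carmi and Parush Tzur~\cite{ACP} used for power assignment. If a graph stays connected when the edges of a cycle are deleted, then one can look in the remaining graph for a forest that makes the vertices of the cycle odd, and a parity argument turns this forest into a second cycle. In our setting the remaining graph is disconnected, so the second cycle must be allowed to skip a few vertices, and it may then be exactly as long as the first. The main work is to control these ties. We cancel most of them in pairs, by counting in many graphs at once. Each remaining tie either has a chord or allows us to lower a certain height function, which we choose to be minimal.

\section{Second Hamiltonian Cycle}\label{sec:second}

Call a vertex \emph{odd} or \emph{even} according to the parity of its degree. Smith showed that every edge of a cubic graph lies in an even number of Hamiltonian cycles (see~\cite{Tutte}), and Thomason~\cite{Thomason} proved the same, by his lollipop argument, for graphs whose vertices are all odd. Thomassen~\cite{Th97,Th18} was the first to apply this argument to chords. He used the cycle-plus-triangles theorem~\cite{FS} to choose an independent set of vertices that the new cycle may skip, and our set $R$ below plays the same role. Abu-Affash et al.~\cite{ACP} considered second cycles that are Hamiltonian on a given subset of the vertices and are free to visit other vertices. We work in their setting, with the following theorem of Cameron and Thomassen. We include a short proof for completeness.

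\begin{lemma}[Cameron and Thomassen~\cite{CT}]\label{lem:ct}
Let $e$ be an edge of a graph that has an odd vertex. Then the number of cycles that contain $e$ and all the odd vertices is even.
\end{lemma}

\begin{proof}
Let $e=q_0q_1$, and let $\mathcal P$ be the set of paths $q_0q_1\dots q_k$, $k\ge1$, that contain all the odd vertices. Let $N$ be the number of paths in $\mathcal P$ whose last vertex is even. Each of these $N$ paths has at least two edges, since otherwise $q_0$ would be the only odd vertex.

Consider the pairs $(Q,f)$, where $Q=q_0\dots q_k\in\mathcal P$ and $f$ is an edge at $q_k$ that is not in $Q$. The path $Q$ occurs in $\deg(q_k)-1$ pairs, so the number of pairs has the parity of $N$. There are three kinds of pairs.
\begin{itemize}
\item \textbf{$f$ leads to a vertex outside $Q$:} this vertex is even, and $(Q,f)\mapsto Q+f$ is a bijection onto the $N$ paths above.
\item \textbf{$f=q_kq_i$ with $1\le i\le k-2$:} we match $(Q,f)$ with the pair formed by the path $q_0\dots q_iq_kq_{k-1}\dots q_{i+1}$ and the edge $q_{i+1}q_i$. Thus, the number of these pairs is even.
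\item \textbf{$f=q_kq_0$:} these pairs correspond bijectively to the cycles in the statement.
\end{itemize}
Hence, the number of pairs of the third kind is even.
\end{proof}

In the rest of this section, $C$ is a cycle, $v_0$ is a vertex of $C$, and $V=V(C)\setminus\{v_0\}$. In addition, $B$ is a bipartite graph with sides $V$ and $U$, where $U$ is disjoint from $V(C)$. The first step in the next proof is the choice of a parity subgraph, as in~\cite{ACP}. The paths $\pi_u$ then give us some control over the second cycle.

\begin{lemma}\label{lem:second}
Let $R$ be a proper subset of $V$, such that each component of $B$ contains a vertex of $R$ or an even number of vertices of $V$. Let $A\subseteq U$, and, for each $u\in A$, let $\pi_u$ be a path in $B$ from $u$ to a vertex $r(u)\in R$. Then $C\cup B$ has a cycle $D\ne C$ that contains $v_0$ and $V\setminus R$, and has the following property. If $A_D$ is the set of vertices $u\in A\cap V(D)$ for which $\pi_u$ shares no edge with $D$, then the vertices $r(u)$, $u\in A_D$, are distinct and do not lie on $D$.
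\end{lemma}

\begin{proof}
In each component of $B$ that meets $R$, join every vertex of $V\setminus R$ by a path to a vertex of $R$. In each other component, split the vertices of $V$ into pairs and join each pair by a path. Let $J$ be the symmetric difference of the edge sets of all these paths. In $J$, the vertices of $V\setminus R$ are odd and the vertices of $U$ are even.

For $S\subseteq A$, let $J_S$ be the symmetric difference of $J$ and the sets $E(\pi_u)$, $u\in S$, and let $G_S$ be the graph on $V(C)\cup U$ with edge set $E(C)\cup J_S$. In $G_S$, all vertices of $V\setminus R$ are odd, and a vertex of $U$ is odd if and only if it belongs to $S$. We say that $S$ \emph{supports} $D$ if $D$ is a cycle of $G_S$ that contains $v_0$ and all odd vertices of $G_S$.

Since $v_0$ has degree $2$, Lemma~\ref{lem:ct}, applied to an edge at $v_0$, shows that each set $S$ supports an even number of cycles. The cycle $C$ is supported by the empty set and by no other set. Therefore, some cycle $D\ne C$ is supported by an odd number of sets. This cycle contains $v_0$ and $V\setminus R$.

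Let $u\in A_D$. Replacing $S$ by $S\triangle\{u\}$ affects no edge of $D$, and it changes the parity of $u$ and $r(u)$ only. If $r(u)$ were on $D$, then this replacement would split the sets that support $D$ into pairs, which is impossible. Similarly, if two distinct vertices $u,u'\in A_D$ had $r(u)=r(u')$, then replacing $S$ by $S\triangle\{u,u'\}$ would change the parity of $u$ and $u'$ only, and would again split these sets into pairs.
\end{proof}

The following count shows that the second cycle is at least as long as $C$ whenever $R$ is independent in $C$.

\begin{lemma}\label{lem:count}
Let $D$ be a cycle in $C\cup B$, such that the set $Y=V(C)\setminus V(D)$ is independent in $C$. Then $|V(D)\cap U|\ge|Y|$. If equality holds, then, for each $v\in V(C)\setminus Y$, the number of edges of $D\cap B$ at $v$ equals the number of neighbors of $v$ on $C$ that belong to $Y$.
\end{lemma}

\begin{proof}
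Let $k=|V(D)\cap U|$. The cycle $D$ has $|V(C)|-|Y|+k$ edges, and $2k$ of them are in $B$. The other $|V(C)|-|Y|-k$ edges are in $C-Y$, which has $|V(C)|-2|Y|$ edges. Thus, $k\ge|Y|$. If $k=|Y|$, then $D$ contains all edges of $C-Y$, and the second statement follows.
\end{proof}

\section{Chords of Longest Paths}\label{sec:paths}

Let $G$ be a $2$-connected graph of minimum degree at least $3$, let $x$ and $y$ be distinct vertices, and let $P=v_1v_2\dots v_n$ be a longest $(x,y)$-path. Throughout this section, we assume that $P$ has no chord, and we write $V=V(P)$. Each vertex of $P$ has at most two neighbors on $P$, so it has a neighbor outside $P$.

\begin{definition}
A \textbf{bridge} is a component of $G-V$. An \textbf{attachment} of a bridge $H$ is a vertex of $P$ that has a neighbor in $H$.
\end{definition}

\begin{definition}
Two distinct attachments $a,b$ of a bridge $H$ form a \textbf{tight pair} of $H$ if some vertex $z$ is both the only neighbor of $a$ in $H$ and the only neighbor of $b$ in $H$.
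\end{definition}

\begin{observation}\label{obs:tight}
Let $H$ be a bridge.
\begin{enumerate}
\item[(i)] Two attachments of $H$ that do not form a tight pair are joined by a path that has at least two inner vertices, all in $H$.
\item[(ii)] If $H$ is a single vertex or has a tight pair, then it has at least three attachments.
\item[(iii)] If $H$ has at least two vertices, then every attachment of $H$ forms a non-tight pair with some other attachment.
\end{enumerate}
\end{observation}

\begin{proof}
In (i), the two attachments have distinct neighbors in $H$, and $H$ is connected. If $H$ is a single vertex, then (ii) follows from the degree condition. Assume that $H$ has at least two vertices. By $2$-connectivity, it has at least two attachments, which proves (iii) for an attachment with more than one neighbor in $H$. Now let $a$ be an attachment whose only neighbor in $H$ is $z$. Since $G-z$ is connected, some attachment $c$ has a neighbor in $H-z$. It differs from $a$ and from every vertex that forms a tight pair with $a$. This proves (ii) and (iii).
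\end{proof}

\begin{definition}
A \textbf{height function} is a map $h:\{0,1,\dots,n+1\}\to\mathbb Z$ such that $h(0)=0$ and $|h(i+1)-h(i)|=1$ for $0\le i\le n$. For $1\le i\le n$, let
\[
\kappa(v_i)=h(i)-\tfrac12\bigl(h(i-1)+h(i+1)\bigr)\in\{-1,0,1\}.
\]
A vertex $v$ is a \textbf{peak} if $\kappa(v)=1$, and a \textbf{valley} if $\kappa(v)=-1$. For $Z\subseteq V$, let $\kappa(Z)=\sum_{v\in Z}\kappa(v)$. The set $Z$ is \textbf{balanced} if $\kappa(Z)=0$ and $Z$ contains a peak.
\end{definition}

No two peaks are consecutive on $P$. Also, a set $Z$ with $\kappa(Z)=0$ that contains a valley is balanced. The following move is the usual flip of height functions, familiar from the theory of tilings~\cite{Thurston}. Its effect on $\kappa$ is immediate from the definition.

\begin{observation}\label{obs:lower}
Let $Y$ be a set of peaks, and let $h'$ be obtained from $h$ by decreasing $h(i)$ by $2$ for each $v_i\in Y$. Then $h'$ is a height function, and the vertices of $Y$ are valleys of $h'$. For every other vertex $v$, the value $\kappa(v)$ increases by the number of neighbors of $v$ on $P$ that belong to $Y$.
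\end{observation}

\subsection{The construction}

The construction has an initialization and three phases. It produces the input for Lemma~\ref{lem:second}.

\medskip\noindent
\textbf{Initialization.} Assign each vertex of $V$ to a bridge of which it is an attachment. We say that the bridge \emph{owns} the vertex, and we call the set of vertices owned by one bridge a \emph{group}. Choose the assignment so that the number of vertices in groups of size at least $3$ is maximum and, subject to this, the number of groups of size $1$ is minimum. A vertex in a group of size $1$ is a \emph{single}. For each group that is a tight pair of its bridge, choose a third attachment of this bridge, by Observation~\ref{obs:tight}(ii), and call it the \emph{center} of the group.

\begin{lemma}\label{lem:groups}
Every center lies in a group of size exactly $3$, and no group contains two distinct centers. If a bridge owns a single, then none of its other attachments is a single.
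\end{lemma}

\begin{proof}
Let $c$ be the center of a pair owned by $H$. If the group of $c$ has size other than $3$, then reassigning $c$ to $H$ increases the number of vertices in groups of size at least $3$. If a group of size $3$ contains two distinct centers, then reassigning both in this way replaces one group of size $3$ by two, and again increases this number. Finally, if a single is an attachment of a bridge that owns another single, then reassigning it to that bridge leaves the large groups unchanged and reduces the number of singles.
\end{proof}

\noindent
\textbf{Phase 1.} Remove every center $c$ from its group. Two vertices remain in the group, and, if they form a tight pair of their bridge, then we let $c$ be the center of this pair too. Now $V$ is partitioned into centers and groups of the following four kinds:
\begin{itemize}
\item \emph{blocks}, which are the groups of size at least $3$;
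\item \emph{petals}, which are the groups that are tight pairs;
\item \emph{loose pairs}, which are the other groups of size $2$;
\item singles.
\end{itemize}

Let $\{a,b\}$ be a petal with center $c$, and let $z$ be the common neighbor of $a$ and $b$ in its bridge. The petal is \emph{near} if $c$ is adjacent to $z$, and \emph{far} otherwise. In the latter case, neither $\{a,c\}$ nor $\{b,c\}$ is a tight pair of this bridge.

The \emph{flower} of a center $c$ is the union of $\{c\}$ and all petals with center $c$. If one of these petals is far, then the near ones are called \emph{outer}. Otherwise, the flower has no outer petals. The \emph{core} of a flower is the flower without its outer petals. It has at least three vertices.

For each single $s$, choose another attachment of its bridge as the \emph{default target} of $s$. If the bridge has at least two vertices, then we choose an attachment that does not form a tight pair with $s$, by Observation~\ref{obs:tight}(iii). By Lemma~\ref{lem:groups}, no default target is a single. For each loose pair $\{p,q\}$ that contains the default target of some single, choose one such single $s$, and call $\{p,q,s\}$ a \emph{spare triple}.

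The blocks, flowers and spare triples are called \emph{cells}. They are pairwise disjoint.

\medskip\noindent
\textbf{Phase 2.} A height function is \emph{admissible} if all blocks and spare triples are balanced, and each flower, with center $c$ and core $K$, satisfies one of the following conditions.
\begin{enumerate}
\item[(F1)] $K$ is balanced, and, if $c$ is a peak, then $\kappa(v)=0$ for every vertex $v$ of an outer petal.
\item[(F2)] $\kappa(K)=-2$, $c$ is a valley, and some outer petal consists of two peaks.
\end{enumerate}
We show in Section~\ref{sec:exists} that an admissible height function exists. Among the finitely many admissible ones, fix $h$ for which $\sum_i h(i)$ is minimum.

Choose one \emph{root} in each cell. In a block or a spare triple, the root is any peak. In a flower that satisfies (F1), it is any peak of the core. In a flower that satisfies (F2), it is a vertex of an outer petal that consists of two peaks. Let $R$ be the set of roots. All roots are peaks, and $R\ne V$, since a cell has at least three vertices.

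Next, we give each single $s$ a \emph{target}. If $s$ is not a root, and its bridge is a single vertex that is adjacent to a root, then the target of $s$ is such a root. Otherwise, it is the default target.

\medskip\noindent
\textbf{Phase 3.} Let $C$ be the cycle obtained from $P$ by adding a new vertex $v_0$ adjacent to $v_1$ and $v_n$. Let $U$ be the set of bridges that own a vertex. Define a bipartite graph $B$ with sides $V$ and $U$ by joining each bridge to the vertices of its group. In addition, join the bridge of each petal to its center, and the bridge of each single to its target.

We now define the set $A\subseteq U$ of \emph{active} bridges and their paths. Consider a block or a flower with root $r$, and let $H$ be the bridge of the block or of one of the petals of the flower.
\begin{enumerate}
\item If $H$ is adjacent to $r$ in $B$, then $H$ is active, and $\pi_H$ is the edge $Hr$.
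\item If $H$ is not adjacent to $r$ and its petal is far, then $H$ is active, and $\pi_H$ is the path $H\,c\,H_0\,r$. Here $c$ is the center, and $H_0$ is the bridge of the petal that contains $r$.
\end{enumerate}
In both cases, we set $r(H)=r$. No other bridge is active. Notice that the neighbors in $B$ of an active bridge $H$ all lie in the cell of $r(H)$.

\subsection{Existence of an admissible height function}\label{sec:exists}

We use the theorem of Hobby and Rice~\cite{HR}: for any $m$ integrable real functions $g_1,\dots,g_m$ on an interval, there is a step function $f$ with values $\pm1$ and at most $m$ sign changes, such that $\int fg_i=0$ for each $i$. The next lemma is a variant of known results on cycle-plus-triangles graphs~\cite{FS} and on fair splittings of colored paths~\cite{AM}.

\begin{lemma}\label{lem:triples}
Let $T_1,\dots,T_m$ be disjoint subsets of $V$ of size $3$. There is a height function for which each $T_i$ contains exactly one peak and exactly one valley, and there are no other peaks or valleys.
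\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Let $u_1,\dots,u_{3m}$ be the vertices of the sets $T_i$, in their order on $P$. Let $g_i$ be $(-1)^j$ on the interval $(j-1,j)$ if $u_j\in T_i$, and $0$ elsewhere on $[0,3m]$. Take $f$ from the Hobby--Rice theorem, and put $a_j=(-1)^j\int_{j-1}^{j}f$. The three numbers $a_j$ with $u_j\in T_i$ sum to $0$.

We have $a_j=\pm1$ if $f$ is constant on $(j-1,j)$, and $|a_j|<1$ otherwise. Three numbers $\pm1$ cannot sum to $0$, so each $T_i$ has a sign change inside one of its intervals. Hence, each $T_i$ has exactly one, and there are no other sign changes. It follows that the three numbers of $T_i$ are $1$, $0$ and $-1$.

Let $a_j$ and $a_{j'}$, $j<j'$, be consecutive nonzero terms. Then $f$ changes sign $j'-j-1$ times between their intervals, so $a_{j'}=-a_j$. Start $h$ with the slope $h(1)-h(0)$ equal to the first nonzero term, and reverse the slope at each $u_j$ with $a_j\neq0$. Since the nonzero terms alternate, we get $\kappa(u_j)=a_j$ for all $j$, and $\kappa=0$ elsewhere.
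\end{proof}

Apply the lemma to three vertices from each block, each spare triple and each core. The resulting height function is admissible, with every flower satisfying (F1).

\subsection{Finding a chord}

\begin{lemma}\label{lem:components}
Each component of $B$ contains a root or exactly two vertices of $V$.
\end{lemma}

\begin{proof}
Each block and each flower lies in one component and contains a root. If a loose pair belongs to a spare triple, then its component contains the root of this triple, because a single that is a root keeps its default target. Any other loose pair contains no root and no default target. Thus, it contains no target, and it forms a component together with its bridge. Finally, each single is in the component of its target, which is a root or lies in a block, a flower, or the loose pair of a spare triple.
\end{proof}

We can therefore apply Lemma~\ref{lem:second}. Let $D$ be the cycle that it provides, let $W$ be the set of bridges on $D$, and let $Y=V\setminus V(D)$. Then $Y\subseteq R$, so $Y$ is independent in $C$. Since $D\ne C$, the set $W$ is not empty.

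Delete $v_0$ from $D$, and replace each bridge $H\in W$ by a longest path through $H$ between its two neighbors on $D$. Let $Q$ be the resulting $(x,y)$-path in $G$.

\begin{lemma}\label{lem:tie}
The path $Q$ is a longest $(x,y)$-path, and $|W|=|Y|$. The two neighbors on $D$ of each $H\in W$ form a tight pair of $H$, and neither of them is a peak.
\end{lemma}

\begin{proof}
The path $Q$ has at least $n-|Y|+|W|$ vertices, and $|W|\ge|Y|$ by Lemma~\ref{lem:count}. Since $P$ is longest, we have $|W|=|Y|$, and $Q$ has exactly one vertex in each bridge of $W$. The pairs are tight by Observation~\ref{obs:tight}(i). By the equality case of Lemma~\ref{lem:count}, each vertex of these pairs is next to a vertex of $Y$ on $P$. The vertices of $Y$ are peaks, so their neighbors on $P$ are not.
\end{proof}

\begin{lemma}\label{lem:bijection}
If all bridges of $W$ are active, then $H\mapsto r(H)$ is a bijection from $W$ to $Y$.
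\end{lemma}

\begin{proof}
By Lemma~\ref{lem:second} and the equality $|W|=|Y|$, it suffices to show that $D$ uses no edge of a path $\pi_H$. By Lemma~\ref{lem:tie}, $D$ uses no edge of $B$ at a root, and no edge that joins the bridge of a far petal to its center.

The only remaining edge is the middle edge $cH_0$ of a path $H\,c\,H_0\,r$ in which the petal of $H_0$ is near. The petal of $H$ is far, so the petal of $H_0$ is outer. As it contains the root, the flower satisfies (F2), and this petal consists of two peaks. Thus, $H_0$ has only one neighbor in $B$ that is not a peak, and $H_0\notin W$ by Lemma~\ref{lem:tie}.
\end{proof}

The next lemma is where we use the minimality of $h$.

\begin{lemma}\label{lem:inactive}
Some bridge of $W$ is not active.
\end{lemma}

\begin{proof}
Assume that all bridges of $W$ are active. Lower the peaks of $Y$ as in Observation~\ref{obs:lower}, and call the new height function $h'$. Since $|Y|=|W|>0$, the sum of $h'$ is smaller than the sum of $h$. We obtain a contradiction by showing that $h'$ is admissible.

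By Lemma~\ref{lem:count} and Observation~\ref{obs:lower}, the value $\kappa(v)$ decreases by $2$ if $v\in Y$, and otherwise increases by the number of edges of $D\cap B$ at $v$. Consider a cell with root $r$. If $r\notin Y$, then, by Lemma~\ref{lem:bijection}, no bridge of $W$ has a neighbor in this cell in $B$, and $\kappa$ is unchanged on the cell.

Let $r\in Y$. Then there is exactly one $H\in W$ with $r(H)=r$, so the cell is a block or a flower. The root becomes a valley, the two neighbors of $H$ on $D$ gain $1$ each, and the rest of the cell is unchanged. If the cell is a flower, let $c$ be its center and let $K$ be its core. We distinguish four cases.
\begin{itemize}
\item \textbf{The cell is a block, or a flower with no outer petals.} The sum of $\kappa$ over the cell remains $0$, and the cell contains the valley $r$. Hence, it is balanced, as required.

\item \textbf{The flower has an outer petal and satisfies (F1), and the petal of $H$ is far.} By Lemma~\ref{lem:tie}, the neighbors of $H$ on $D$ are the two vertices of its petal. They lie in $K$, and so does $r$. Thus, $K$ is balanced as in the first case. The outer petals are unchanged, and $c$ gains nothing, so it is a peak of $h'$ only if it is a peak of $h$. Hence, (F1) still holds.

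\item \textbf{The flower satisfies (F1), and the petal of $H$ is outer.} Since $H$ is active and its petal is near, $H$ is adjacent to $r$ in $B$. As $r\in K$, we have $r=c$. Therefore, the neighbors of $H$ on $D$ are the two vertices of its petal. By (F1), both had $\kappa=0$, so both become peaks. Moreover, $c$ becomes a valley and $\kappa(K)$ becomes $-2$. Hence, (F2) holds.

\item \textbf{The flower satisfies (F2).} Its active bridges are those of the far petals and that of the outer petal containing $r$. The last one has only one neighbor in $B$ that is not a peak, so it is not in $W$. Thus, the petal of $H$ is far, and its two vertices gain $1$ each. Since $r\notin K$, the value $\kappa(K)$ becomes $0$. The center is still a valley, so $K$ is balanced and (F1) holds.
\end{itemize}
Therefore, $h'$ is admissible.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a $2$-connected graph of minimum degree at least $3$, and let $x$ and $y$ be distinct vertices of $G$. Then some longest $(x,y)$-path has a chord. More precisely, if $P$ is a longest $(x,y)$-path with no chord, then there are a vertex $z\notin V(P)$ and a longest $(x,y)$-path $Q$ through $z$, such that
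\begin{enumerate}
\item[(i)] $z$ has at least three neighbors in $V(P)\cap V(Q)$, and
\item[(ii)] some neighbor of $z$ on $P$ has neighbors in two distinct components of $G-V(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be the path constructed above, and let $H\in W$ be a bridge that is not active, by Lemma~\ref{lem:inactive}. Let $z$ be the vertex of $Q$ in $H$. Recall that every vertex of $V$ that is not a root lies on $Q$.

The group of $H$ is not a block or a far petal, since the bridges of these are active. By Lemma~\ref{lem:tie}, it is not a loose pair. Two cases remain.
\begin{itemize}
\item \textbf{$H$ owns a near petal $\{a,b\}$ with center $c$.} One of $a,b$ is next to $z$ on $Q$, so $z$ is the common neighbor of $a$ and $b$ in $H$. Hence, $z$ is adjacent to $a$, $b$ and $c$. Since $H$ is not active, none of these three vertices is a root, which proves (i). The root of the flower lies in another petal, and $c$ is also an attachment of the bridge of that petal. This proves (ii).

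\item \textbf{$H$ owns a single $s$ with target $t$.} By Lemma~\ref{lem:tie}, the pair $\{s,t\}$ is tight, and neither $s$ nor $t$ is a root. Thus, $t$ is the default target, and $H=\{z\}$ by the choice of default targets. No root is adjacent to $z$, since otherwise $t$ would be a root. Hence, all neighbors of $z$ lie on both $P$ and $Q$, which proves (i). In the initialization, $t$ was assigned to a bridge other than $H$, which proves (ii).
\end{itemize}
By (i), the path $Q$ has a chord at $z$.
\end{proof}

\section{Application of a second Hamiltonian cycle to longest cycles}

In this section, we translate Theorem~\ref{thm:main} to cycles. We begin with the existential form of the conjectures of Thomassen and Harvey.

\begin{theorem}
Let $G$ be a $2$-connected graph of minimum degree at least $3$. For each edge $e$ of $G$, some longest cycle among those through $e$ has a chord. In particular, $G$ has a longest cycle with a chord, and so does every $3$-connected graph.
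\end{theorem}

\begin{proof}
Let $e=xy$. Since $G$ is $2$-connected, a longest $(x,y)$-path has at least two edges, and it forms with $e$ a longest cycle through $e$. By Theorem~\ref{thm:main}, we can choose the path to have a chord, and this is also a chord of the cycle. For the last statement, take $e$ on a longest cycle of $G$.
\end{proof}

The same argument gives the existential form of the conjecture of Wu and Zhang~\cite{WZ} when the prescribed linear forest is a path with at least one edge.

\begin{corollary}
Let $G$ be a $k$-connected graph, and let $F$ be a path in $G$ with $\ell$ edges, where $1\le\ell\le k-2$. Then some longest cycle among those that contain $F$ has a chord.
\end{corollary}

\begin{proof}
Deleting the $\ell-1$ inner vertices of $F$ leaves a $3$-connected graph. Apply Theorem~\ref{thm:main} to this graph and the two ends of $F$.
\end{proof}

\subsection{Graphs in which every longest cycle has a chord}

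A \emph{wheel} consists of a chordless cycle, called its \emph{rim}, and a further vertex with at least three neighbors on the rim. A graph is \emph{wheel-free} if it contains no wheel as an induced subgraph.

\begin{theorem}\label{thm:wheel}
Let $G$ be a $2$-connected graph of minimum degree at least $3$, and let $L$ be a longest cycle of $G$ with no chord. Then some vertex outside $L$ has at least three neighbors on $L$, one of which has degree at least $4$. In particular, if $G$ is wheel-free, then every longest cycle of $G$ has a chord.
\end{theorem}

\begin{proof}
Let $xy$ be an edge of $L$. Then $L-xy$ is a longest $(x,y)$-path with no chord. The vertex $z$ of Theorem~\ref{thm:main} has at least three neighbors on $L$, and one of them has two neighbors outside $L$, in addition to its two neighbors on $L$.
\end{proof}

For cubic graphs, Theorem~\ref{thm:wheel} gives a new proof of Thomassen's result~\cite{Th18} that every longest cycle has a chord. For general graphs, the two cases in the proof of Theorem~\ref{thm:main} are the only ties that our argument does not exclude. Excluding them would prove the conjectures of Thomassen and Harvey in full, and we have not been able to do so.

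\end{document}
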